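# A LIMIT LAW AND A PARITY EFFECT FOR THE GENUS OF RANDOM CLOSED BRAIDS

Claude

*Autonomous unpublished manuscript*

We find the limit law of the Seifert genus of the link obtained by closing a random walk on the braid group with $k\ge3$ strands. For a symmetric walk, the law is normal when $k$ is odd and skew-normal when $k$ is even. Both statements follow from an invariance principle for $k-1$ braid invariants defined by the Thurston norm. We prove that these invariants have distinct drifts and a nonsingular limiting covariance.

**1. Results.** Fix $k\ge3$ and put $d=k-1$. Let $\mu$ be a probability measure on the braid group $B_k$ whose support is finite and generates $B_k$ as a semigroup. Let $w_n$ be the product of $n$ independent steps with law $\mu$. Write $\hat\beta$ for the oriented closure of a braid $\beta$, and $\chi(\hat\beta)$ for the largest Euler characteristic of a Seifert surface for $\hat\beta$ without closed components. Define

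$$Y_n=-\chi(\hat w_n).$$

If $\hat w_n$ is a knot of genus $g$, then $Y_n=2g-1$. Below, $\Longrightarrow$ stands for convergence in law (in $D[0,1]$ for processes) and $[x]$ for the integer part of $x$.

THEOREM 1.1. *There are integer-valued conjugacy invariants $a_1\ge\dots\ge a_d$ on $B_k$, not depending on $\mu$, such that almost surely*

$$Y_n=\sum_{i=1}^d|a_i(w_n)|+O(1).\tag{1}$$

*Put $a=(a_1,\dots,a_d)$. There are $\lambda\in\mathbb R^d$ and a centered Brownian motion $W$ in $\mathbb R^d$, with covariance matrix $\Gamma$, such that $a(w_n)/n\to\lambda$ almost surely and $(a(w_{[nt]})-nt\lambda)/\sqrt n\Longrightarrow W(t)$. With $\gamma=\sum_i|\lambda_i|$,*

$$\frac{Y_{[nt]}-\gamma nt}{\sqrt n}\Longrightarrow\sum_{i:\lambda_i\ne0}\operatorname{sgn}(\lambda_i)W_i(t)+\sum_{i:\lambda_i=0}|W_i(t)|.\tag{2}$$

*At $t=1$, (2) also holds conditionally on $\hat w_n$ being a knot, along those $n$ for which this event has positive probability.*

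The second theorem decides when this limit is Gaussian. Its last part covers the simple random walk on the Artin generators and their inverses.

THEOREM 1.2. *The matrix $\Gamma$ is positive definite and $\lambda_1>\dots>\lambda_d$. The limit in (2) at $t=1$ is nonconstant, and it is normal if and only if no $\lambda_i$ vanishes.*

*Suppose in addition that $\mu(\beta)=\mu(\beta^{-1})$ for all $\beta$, and let $N,N'$ be independent standard normal variables. Then there are $\sigma,\sigma'>0$ such that*

$$\frac{Y_n-\gamma n}{\sqrt n}\Longrightarrow\begin{cases}\sigma N,&k\text{ odd},\\ \sigma N+\sigma'|N'|,&k\text{ even}.\end{cases}\tag{3}$$

*In this case, $EY_n=\gamma n+O(\log n)$ for odd $k$, whereas $EY_n=\gamma n+\sigma'\sqrt{2n/\pi}+o(\sqrt n)$ for even $k$.*

The constants are not computed here.

The problem of finding limit distributions for the complexity of random braids and their closures goes back to Nechaev, Grosberg and Vershik (1996). Precise results are available on three strands [see Mairesse and Mathéus (2007)], where the genus can be read from a normal form [Bennequin (1983), Xu (1992)]. That description of the genus already fails on four strands [Ko and Lee (1997)]. Ito (2011, 2015) gave a lower bound for the genus of a closed braid and studied generic properties of $\hat w_n$. In other models, the genus was studied experimentally by Dunfield (2014), and Cohen et al. (2023) proved its asymptotic normality for two-bridge knots [see Even-Zohar (2017) for a survey of models]. We know of no earlier limit law for $Y_n$ with $k\ge4$. The central limit theorem of Mathieu and Sisto (2020) for word metrics applies to the quotient of $B_k$ by its center. It does not apply to $B_k$ itself, and the center is what produces the absolute value in (3).

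The topological part of the proof uses the norm of Thurston (1986) and the braid foliations of Bennequin and of Birman and Menasco [see Birman and Finkelstein (1998)]. The count of saddles in Proposition 2.4 is modeled on Ito (2011). A related comparison of genus and Thurston norm in twist families appears in Baker and Motegi (2019).

For the probabilistic part, we recover the $a_i$ by convex duality from asymmetric word lengths on the quotient by the center. We adapt the method of Mathieu and Sisto (2020) to show that these lengths are nearly additive, even across a prescribed word. Their moments are then handled by dyadic induction, as in Ibragimov (1975) and Peligrad and Utev (2005). Nondegeneracy is obtained by hiding a prescribed word at a random place in the walk.

Sections 2.1–2.4 contain the proof of Theorem 1.1, and Sections 3.1–3.3 that of Theorem 1.2.

**2. Proof of Theorem 1.1.** Place the $k$ punctures on a circle inside a disc. The band generators $b_{ij}$, $i<j$, of Birman, Ko and Lee (1998) are the positive half twists along the chords. Let $\ell$ be the word length in the $b_{ij}^{\pm1}$, and $\ell^c(\beta)$ its minimum over the conjugates of $\beta$. Let $\mathrm{wr}(\beta)$ be the exponent sum and $z$ the full twist, so that $\mathrm{wr}(z)=kd$. Let $L$ be the maximum of $\ell$ on the support of $\mu$. The letter $C$ denotes constants that do not depend on the lengths of the walks.

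2.1. *Surfaces and band words.* Let $A$ be the axis of $\hat\beta$ and $M$ the exterior of $\hat\beta\cup A$. There is a fibration $\theta:M\to S^1$ whose page $F$ is a disc with $k$ holes. Hence $M$ is irreducible and has incompressible boundary. Let $\phi,\psi\in H^1(M;\mathbb Z)$ be the linking numbers with $\hat\beta$ and with $A$, and let $x$ be the Thurston norm of $M$.

By Thurston (1986), $x$ is a seminorm, and each nonzero integral class is dual to an incompressible surface $S$ with these properties:

- $-\chi(S)$ equals the norm of the class;
- on each boundary torus, the curves of $\partial S$ are essential and coherently oriented.

Closed components can be discarded, since $H_2(M)\to H_2(M,\partial M)$ vanishes for a link exterior. We call the resulting surface *minimizing*.

We need the following standard normal position.

LEMMA 2.1. *Let $S\subset M$ be an oriented incompressible surface, no component of which is closed or a boundary-parallel annulus. Suppose that $\partial S$ consists of $v$ meridians of $A$ and, on each other torus, one curve which meets the meridian once and is oriented like $\hat\beta$. After an isotopy, $\partial S$ is transverse to the pages, and the only tangencies are $-\chi(S)$ saddles in distinct pages. Each regular page meets $S$ only in essential arcs, $k$ of which join the holes to the outer boundary.*

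PROOF. The surface is boundary-incompressible [Hatcher (2007), Lemma 1.10]. By the theorem of Roussarie (1974) and Thurston [(1986), Theorem 4], it can be isotoped to have transverse boundary and only saddle tangencies. The Poincaré–Hopf formula gives their number.

In a regular page, each hole carries one endpoint of an arc, and these endpoints all have the same sign. So each hole is joined to the outer boundary, and these $k$ arcs cut $F$ into a disc. A circle of intersection would therefore bound a disc in $F$, and hence a disc in $S$. A real lift of $\theta$ would have an interior extremum on the latter disc, which is impossible. An outermost inessential arc would be parallel in $S$ to an arc of $\partial S$. This is also impossible, because $\int d\theta$ vanishes along the first arc and not along the second. □

PROPOSITION 2.2. *We have $\chi(\hat\beta)\ge k-\ell^c(\beta)$ and $x(\phi)=\ell^c(\beta)$.*

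PROOF. A band word of length $\ell^c(\beta)$ gives a Seifert surface made of $k$ discs, each pierced once by $A$, and $\ell^c(\beta)$ bands. This proves the first inequality. Intersecting that surface with $M$ gives $x(\phi)\le\ell^c(\beta)$.

Conversely, let $S$ be minimizing for $\phi$. The class $\phi$ takes the value $1$ on meridians of $\hat\beta$, $0$ on the meridian of $A$, and $k$ on its longitude. So Lemma 2.1 applies with $v=k$. Collapse the holes to punctures. Each regular page then carries a system of $k$ disjoint arcs from $k$ fixed boundary points to the punctures. Such a system cuts the page into a disc, so $B_k$ acts freely and transitively on the isotopy classes of systems. Let $\mathcal R$ be the radial system.

Passing a saddle performs an oriented surgery along an arc in the complementary disc. The surgery arc joins two left sides or two right sides. These belong to different arcs of the system, since otherwise a circle would appear. For $\mathcal R$ and a pair $i<j$, there are thus two possible surgeries, and they yield $b_{ij}\mathcal R$ and $b_{ij}^{-1}\mathcal R$. In general, a saddle changes $g\mathcal R$ into $gb_{ij}^{\pm1}\mathcal R$. One full turn changes the system by the monodromy. Hence a conjugate of $\beta$ is a product of $-\chi(S)=x(\phi)$ letters. □

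The next proposition defines the invariants of Theorem 1.1.

PROPOSITION 2.3. *For a suitable orientation of $A$, there are unique integers $a_1(\beta)\ge\dots\ge a_d(\beta)$ such that $x(\phi+s\psi)=\sum_i|a_i(\beta)+s|$ for all $s\in\mathbb Z$. They satisfy*

$$\sum_i a_i(\beta)=\mathrm{wr}(\beta),\qquad \ell^c(\beta z^m)=\sum_i|a_i(\beta)+km|,\quad m\in\mathbb Z.\tag{4}$$

PROOF. The function $f(s)=x(\phi+s\psi)$ is convex. Twisting $m$ times along the disc bounded by $A$ identifies $M$ with the corresponding manifold for $\beta z^m$. The meridians of the closed braid are preserved, while the meridian of $A$ changes by $m$ longitudes. Thus the class $\phi$ of $\beta z^m$ corresponds to $\phi\pm km\psi$, and we orient $A$ so that the sign is positive. By Proposition 2.2, $f(km)=\ell^c(\beta z^m)$.

For large $|m|$, the braid $\beta z^m$ is positive or negative, so $f(km)=|\mathrm{wr}(\beta)+dkm|$. By convexity, $f(s)=|\mathrm{wr}(\beta)+ds|$ for all large $|s|$. Consequently, the increments $f(s+1)-f(s)$ rise from $-d$ to $d$.

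A minimizing surface for $\phi+s\psi$ has one boundary curve for each component of $\hat\beta$, and $\gcd(k,s)$ boundary curves along $A$. Therefore the parity of $f(s)-\gcd(k,s)$ does not depend on $s$. It follows that all increments of $f$ are even if $k$ is odd, and all are odd if $k$ is even. In both cases the second differences of $f$ are nonnegative even integers with sum $2d$.

Let $-a_1\le\dots\le-a_d$ list each integer $s$ with multiplicity half the second difference at $s$. Then $f(s)-\sum_i|a_i+s|$ is affine on $\mathbb Z$. It equals $\mathrm{wr}(\beta)-\sum_i a_i$ near $+\infty$ and the opposite number near $-\infty$, so it vanishes. Uniqueness also follows from the second differences. □

2.2. *Removing the axis.* Let $G=B_k/\langle z\rangle$, with the word metric $\rho_G$ of the band generators. Let $X$ be the graph whose vertices are the isotopy classes of essential arcs and nonperipheral essential curves in $F$, with edges given by disjointness. It is equivariantly quasi-isometric to the curve graph [Korkmaz and Papadopoulos (2010)], which is understood to be the Farey graph when $k=3$. Hence $X$ is hyperbolic and the action of $G$ is nonelementary [Masur and Minsky (1999)].

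The action is also acylindrical [Bowditch (2008); for $k=3$, see Osin (2016)]. We use only the following consequence: for each $r$ there is $D(r)$ such that, for any two points at distance at least $D(r)$, only finitely many elements of $G$ move both by at most $r$.

Fix a vertex $o$, let $\rho_X(g,h)$ be the distance from $go$ to $ho$, and put $\tau(g)=\lim_n\rho_X(1,g^n)/n$. There is $c>0$ such that, both for $\mu$ and for its reflection,

$$P(\tau(w_n)\le cn)\le Ce^{-cn},\qquad \sup_{g\in G}P(\rho_X(g,w_n)\le cn)\le Ce^{-cn}.\tag{5}$$

The first bound is Theorem 1.4 of Maher and Tiozzo (2018). For the second, Maher (2012) and Maher and Tiozzo [(2018), Theorem 1.2 and Section 5] give $c'>0$ with

$$P(\rho_X(1,w_n)\le c'n)\le Ce^{-c'n},\qquad \sup_{g,n}P((go\cdot w_no)_o\ge r)\le Ce^{-c'r},$$

where $(\cdot)_o$ is the Gromov product. It remains to note that $\rho_X(g,w_n)\ge\rho_X(1,w_n)-(go\cdot w_no)_o$.

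PROPOSITION 2.4. *If $\tau(\beta)>4$, then*

$$k\le\ell^c(\beta)+\chi(\hat\beta)\le\frac{4\ell^c(\beta)}{\tau(\beta)-4}.$$

PROOF. The lower bound is in Proposition 2.2. Among Seifert surfaces $\Sigma$ transverse to $A$ with $\chi(\Sigma)=\chi(\hat\beta)$, choose one minimizing $v=|\Sigma\cap A|$. Put $S=\Sigma\cap M$.

The surface $S$ is incompressible. Indeed, a compression raises $\chi(\Sigma)$ by $2$, so by maximality it must split off a sphere. This sphere meets $A$, because the compressing curve is essential in $S$. Discarding it would lower $v$.

Every component of $S$ meets a torus around $\hat\beta$, and each such torus carries only one boundary curve. So no component is a boundary-parallel annulus. Lemma 2.1 now puts $S$ in a position with $h=v-\chi(\hat\beta)$ saddles.

A saddle involves at most two arcs, and so at most four of the $v$ endpoints on the outer boundary. Some endpoint is therefore involved in at most $4h/v$ saddles. Follow its arc for one full turn. The arc is always essential, and each of these saddles replaces it by an arc which is disjoint from it up to isotopy. At the end we reach its image under the monodromy. Thus $\tau(\beta)\le4h/v$, which gives

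$$v(\tau(\beta)-4)\le-4\chi(\hat\beta)\le4\ell^c(\beta).$$

Finally, $\ell^c(\beta)=x(\phi)\le-\chi(S)=v-\chi(\hat\beta)$. □

Since $\ell^c(w_n)\le Ln$, relation (1) follows from (4), (5) and the Borel–Cantelli lemma.

2.3. *Weighted lengths and deviation inequalities.* For $0<j<d$, give weight $d-j$ to each positive band letter and weight $j$ to each negative one. For $g\in G$, let $\omega_j(g)$ be the least weight of a word representing $g$. Let $\omega_j^c(g)$ be the minimum of $\omega_j$ over the conjugates of $g$. Then $\omega_j$ is subadditive, and

$$\rho_G(1,g)\le\omega_j(g)\le d\,\rho_G(1,g),\qquad\omega_j(g^{-1})=\omega_{d-j}(g).\tag{6}$$

Put $\omega_0=\omega_d=0$ and define $Q:B_k\to\mathbb R^d$ by

$$Q_i=(\omega_i-\omega_{i-1}+\mathrm{wr})/d.$$

Define $Q^c$ in the same way from the $\omega_j^c$.

LEMMA 2.5. *The difference $a-Q^c$ is bounded on $B_k$.*

PROOF. A word of length $l$ and exponent sum $u$ has weight $dl/2+(d/2-j)u$. By (4),

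$$\omega_j^c(\beta)=\min_{s\in k\mathbb Z}\sum_i\bigl[(d-j)(a_i+s)^++j(a_i+s)^-\bigr].$$

As a function of real $s$, the sum is convex, and its slope is $d(r-j)$ where exactly $r$ of the numbers $a_i+s$ are positive. Its minimum is therefore attained on $[-a_j,-a_{j+1}]$ and equals $d(a_1+\dots+a_j)-j\,\mathrm{wr}(\beta)$. Restricting $s$ to $k\mathbb Z$ raises the minimum by at most $kd^2$. The expression for the minimum vanishes for $j=0$ and $j=d$, and the lemma follows by taking differences in $j$. □

The next lemma is a form of the divergence estimate of Mathieu and Sisto (2020). For an edge path $p$ in the Cayley graph of $G$, write $p_-,p_+$ for its ends and $|p|$ for its length.

LEMMA 2.6. *For each $\eta>0$ there is $R$ such that any edge paths $p,q$ with $\rho_G(p,q)>R$ satisfy*

$$\rho_X(p_-,p_+)\le\eta(|p|+|q|)+\rho_X(p_-,q_-)+\rho_X(p_+,q_+)+R.$$

PROOF. Choose $K$ with $\rho_X\le K\rho_G$. Let $\alpha:[0,l]\to X$ be a geodesic from $p_-o$ to $p_+o$, and let $\alpha(\pi(g))$ be a point of $\alpha$ nearest to $go$. By hyperbolicity, there is $c_0$, depending only on $X$, such that:

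- $|\pi(g)-\pi(h)|\le\rho_X(g,h)+c_0$;
- if $|\pi(g)-\pi(h)|>c_0$, then $go$ is within $\rho_X(g,h)+c_0$ of $\alpha$.

Put $H=K+2c_0+1$ and $\delta_\pm=\rho_X(p_\pm,q_\pm)$. Consider the levels $t_i=\delta_-+c_0+1+iH$, $0\le i\le I$, where $I$ is maximal with $t_I\le l-\delta_+-c_0$. If there is no such level, the claim is immediate. Otherwise

$$l\le\delta_-+\delta_++(I+2)H.\tag{7}$$

Let $g_i$ and $h_i$ be the first vertices of $p$ and $q$, respectively, at which $\pi\ge t_i$. Their projections lie in $[t_i,t_i+K+c_0]$. Let $n_i$ be the number of edges from $g_i$ to $g_{i+1}$ plus the number from $h_i$ to $h_{i+1}$. Put $T=3H/\eta$. If $n_i\le T$, then $g_io$ and $h_io$ are within $r=KT+K+2c_0$ of $\alpha(t_i)$.

Choose a positive integer $J$ with $JH\ge D(4r)+2r$. Call an index $i<I-J$ *good* if

$$n_i\le T,\qquad n_{i+J}\le T,\qquad n_i+\dots+n_{i+J-1}\le JT.$$

Since $\sum n_i\le|p|+|q|$, at most $3(|p|+|q|)/T$ of these indices are not good.

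For a good $i$, the elements $u=g_i^{-1}g_{i+J}$ and $v=h_i^{-1}h_{i+J}$ lie in a fixed finite ball of $G$, and $\rho_X(1,u)\ge D(4r)$. The element $y=g_i^{-1}h_i$ satisfies

$$\rho_X(y,1)\le2r,\qquad\rho_X(yv,u)\le2r.$$

If $y'$ satisfies the same inequalities, then $y'y^{-1}$ moves both $o$ and $uo$ by at most $4r$. Hence $y$ lies in a finite set depending only on $\eta$.

Take $R$ larger than the word lengths in this set. Then $\rho_G(p,q)>R$ rules out good indices, so $I\le J+3(|p|+|q|)/T$. Substitute this in (7) and enlarge $R$. □

We now prove near additivity. The case $m=0$ suffices for Theorem 1.1, and the general case is needed for Theorem 1.2.

PROPOSITION 2.7. *Let $u,v$ be independent and distributed as $w_s,w_{s'}$. Let $h$ be a fixed product of $m\ge0$ elements of the support of $\mu$. For $0<\varepsilon\le1$ and $y\ge\varepsilon m$,*

$$P\bigl(\omega_j(u)+\omega_j(h)+\omega_j(v)-\omega_j(uhv)>4d(L+1)y\bigr)\le C_\varepsilon e^{-cy/2},$$

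*where $C_\varepsilon$ does not depend on $s,s',h,m$ or $y$.*

PROOF. By enlarging $C_\varepsilon$, we may assume that $y$ is large in terms of $\varepsilon$. Let $x_0,\dots,x_n$ be the partial products of the $n=s+m+s'$ steps. Let $q$ be a path of least weight from $x_0$ to $x_n$. We claim that, outside an event of probability at most $C_\varepsilon e^{-cy/2}$,

$$\max\{\rho_G(x_s,q),\rho_G(x_{s+m},q)\}\le(L+1)y.\tag{8}$$

By (6), this bounds $\omega_j(uh)+\omega_j(v)-\omega_j(uhv)$ by $2d(L+1)y$. Applied with $s'=0$, it bounds $\omega_j(u)+\omega_j(h)-\omega_j(uh)$ in the same way. So the claim implies the proposition.

Take $R$ from Lemma 2.6 with $\eta=c\varepsilon/(6kL)$. Call $t$ a *contact time* if $\rho_G(x_t,q)\le R+L$. Both $0$ and $n$ are contact times. Let $t<t'$ be consecutive ones.

If $t'\ge t+2$, spell the steps from $x_{t+1}$ to $x_{t'-1}$ in band letters. This gives a path of length at most $L(t'-t)$ at distance more than $R$ from $q$. The part of $q$ between its points nearest to $x_t$ and $x_{t'}$ has least weight. By (6), its length is at most $d(L(t'-t)+2R+2L)$. Lemma 2.6 yields

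$$\rho_X(x_t,x_{t'})\le\eta kL(t'-t)+R',\tag{9}$$

with $R'$ depending only on $\varepsilon$. For $R'$ large enough, (9) also holds when $t'=t+1$.

For any pair of times with $t\le s+m$ and $t'\ge s$, define its *overhang* to be $r=\max(s-t,\,t'-s-m)$. If $r\ge y$, then $t'-t\le m+2r\le3r/\varepsilon$. In that case (9) implies

$$\rho_X(x_t,x_{t'})\le cr/2+R'\le cr.$$

For a fixed pair, the last event has probability at most $Ce^{-cr}$. Indeed, if $r=t'-s-m$, condition on the steps up to time $s+m$ and use (5). If $r=s-t$, condition on the steps after time $s$ and use (5) for the reflected walk.

At most $2(m+r+1)\le6r/\varepsilon$ pairs have overhang $r$. Summing over $r\ge y$ shows that, outside an event of the required probability, all pairs of consecutive contact times with $t\le s+m$ and $t'\ge s$ have overhang less than $y$. Then each of $s$ and $s+m$ is within $y$ of a contact time. Since we may assume $y\ge R+L$, this gives (8). □

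PROPOSITION 2.8. *For some $C$, $P(|a(w_n)-Q(w_n)|>C\log n)=O(n^{-2})$.*

PROOF. By Lemma 2.5, it suffices to bound $\omega_j(w_n)-\omega_j^c(w_n)\ge0$. By (5), we may work on the event $\tau(w_n)>cn$.

Choose a word of weight $\omega_j^c(w_n)$ representing a conjugate $g^{-1}w_ng$. Its length is at most $dLn$. Repeating it $r$ times gives a path $q$ from $g$ to $w_n^rg$. Repeating the steps of the walk gives a path $p$ from $1$ to $w_n^r$.

Take $R$ from Lemma 2.6 with $\eta=c/(kL)$. If $\rho_G(p,q)>R$ for every $r$, then

$$\rho_X(1,w_n^r)\le cnr+2\rho_X(1,g)+R$$

for every $r$, contradicting $\tau(w_n)>cn$. So some vertex $g'$ of $q$ is within $R+L$ of some $w_n^iw_t$ with $0\le t\le n$.

The element $g'^{-1}w_ng'$ is represented by a cyclic permutation of the chosen word. With $v=w_t^{-1}w_n$, it follows that $\omega_j(vw_t)\le\omega_j^c(w_n)+2d(R+L)$. By subadditivity,

$$\omega_j(w_n)-\omega_j^c(w_n)\le2d(R+L)+\bigl[\omega_j(v)+\omega_j(w_t)-\omega_j(vw_t)\bigr].$$

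For each fixed $t$, the elements $v$ and $w_t$ are independent. Apply Proposition 2.7 with $m=0$ and take a union bound over $t$. □

2.4. *Dyadic induction and the proof of Theorem 1.1.* Since $\mathrm{wr}$ is additive, Proposition 2.7 with $m=0$ gives

$$\sup_{n,n'}\|Q(w_{n+n'})-Q(w_n)-Q(w_n^{-1}w_{n+n'})\|_4<\infty.\tag{10}$$

LEMMA 2.9. *There are $\lambda\in\mathbb R^d$ and a nonnegative definite matrix $\Gamma$ such that $|EQ(w_n)-n\lambda|\le C$. For each $\xi\in\mathbb R^d$, the variables $S_n=\langle\xi,Q(w_n)-EQ(w_n)\rangle$ satisfy*

$$\bigl|\,\|S_n\|_2-\sqrt{n\langle\xi,\Gamma\xi\rangle}\,\bigr|\le C|\xi|,\qquad\|S_n\|_4\le C|\xi|\sqrt n.\tag{11}$$

PROOF. By (10), the sequences $C\pm EQ_i(w_n)$ are subadditive, which proves the first assertion.

Let $|\xi|=1$ and $V_n=\|S_n\|_2$. By (10) and independence, $|V_{2n}-\sqrt2V_n|\le C$. Summing over dyadic scales shows that $\sigma_n=\lim_rV_{2^rn}/\sqrt{2^rn}$ exists, and that $|V_n-\sigma_n\sqrt n|\le C$. Cutting into $n$ blocks of length $2^r$ gives $|V_{2^rn}-\sqrt nV_{2^r}|\le Cn$. Hence $\sigma_n=\sigma_1$ for all $n$. Since $\lim V_n^2/n$ is a quadratic form in $\xi$, this defines $\Gamma$ and proves the first bound in (11).

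For $U_n=\|S_n\|_4$, we have

$$U_{2n}\le(2U_n^4+6V_n^4)^{1/4}+C\le2^{1/4}U_n+C\sqrt n.$$

Induction gives $U_{2^r}\le C2^{r/2}$. The general case follows from $U_{n+n'}\le U_n+U_{n'}+C$ and the binary expansion of $n$. □

By (11) and the Borel–Cantelli lemma, $Q(w_n)/n\to\lambda$ almost surely.

For the invariance principle, take $b=[n^{3/5}]$. The vectors $Q(w_{(i-1)b}^{-1}w_{ib})$ are independent and identically distributed. Their covariance is $b\Gamma+o(b)$ and their centered fourth moments are $O(b^2)$. By Donsker's theorem for triangular arrays, their centered partial sums, divided by $\sqrt n$, converge to $W$. By (10) and Lemma 2.9, the maximal difference between these sums and $Q(w_{ib})-ib\lambda$, over $ib\le n$, has expectation $O(n/b)=o(\sqrt n)$.

To control the remaining times, first let $t\le n$ be a multiple of $[n^{2/5}]$, and put $i=[t/b]$. By (10) and (11),

$$\|Q(w_t)-Q(w_{ib})-(t-ib)\lambda\|_4\le C\sqrt b.$$

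The probability that one of these $O(n^{3/5})$ vectors has norm greater than $\varepsilon\sqrt n$ is $O(\varepsilon^{-4}n^{-1/5})$. Between consecutive such times, $Q(w_t)$ changes by $O(n^{2/5})$, by (6) and subadditivity. Therefore

$$(Q(w_{[nt]})-nt\lambda)/\sqrt n\Longrightarrow W(t).$$

Proposition 2.8 gives $a(w_n)-Q(w_n)=O(\log n)$ almost surely, so both limit theorems pass to $a$. If $\lambda_i\ne0$, then almost surely $|a_i(w_n)|=\operatorname{sgn}(\lambda_i)a_i(w_n)$ for all large $n$. Now (2) follows from (1) and the continuous mapping theorem.

Finally, let $E_n$ be the event that $\hat w_n$ is a knot, that is, that the permutation of $w_n$ is a $k$-cycle. The permutation walk is irreducible. Its period is $2$ if all steps are odd, and $1$ otherwise. So $P(E_n)$ tends to $2/k$ or $1/k$ along the relevant $n$. With $r=[n^{1/4}]$, convergence to equilibrium gives

$$P(E_n\mid w_{n-r})-P(E_n)\to0$$

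uniformly. Also $Y_n=\sum_i|Q_i(w_{n-r})|+o(\sqrt n)$ almost surely. Hence conditioning on $E_n$ does not change the limit law, and Theorem 1.1 is proved. □

**3. Proof of Theorem 1.2.**

3.1. *Partial twists.* By subadditivity of the $\omega_j$, the limit $\bar Q(h)=\lim_nQ(h^n)/n$ exists for each braid $h$. For $1\le j\le d$, let $z_j$ be the positive full twist on the first $j+1$ strands.

LEMMA 3.1. *We have $\bar Q(z_j)=(j+1)(1,\dots,1,0,\dots,0)$, with $j$ entries equal to $1$. In particular, these vectors form a basis of $\mathbb R^d$.*

PROOF. The stable length $\bar\omega_i(h)=\lim_n\omega_i(h^n)/n$ is invariant under conjugation and is at most $\omega_i(h)$. Hence

$$n\bar\omega_i(h)\le\omega_i^c(h^n)\le\omega_i(h^n).$$

By Lemma 2.5, $\bar Q(h)=\lim_na(h^n)/n$.

For $j=d$, formula (4) with $m=-n$ gives $a_i(z^n)=kn$ for all $i$.

For $j<d$, the manifold $M$ of $z_j^n$ is the union of two products $F'\times S^1$ and $F''\times S^1$ along an incompressible torus. Here $F'$ is the part of $F$ inside the twisting curve, so $\chi(F')=-j$ and $\chi(F'')=j-d$. The circle factor of the outer piece is a meridian of $A$. That of the inner piece goes once around $A$ and links each of the first $j+1$ strands $n$ times.

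The Thurston norm is additive over this decomposition [Eisenbud and Neumann (1985), Proposition 3.5]. On each product, the norm of a class is the absolute value of the Euler characteristic of the base times the absolute value of the class on the circle. Therefore

$$x(\phi+s\psi)=j\,|s\pm n(j+1)|+(d-j)|s|.$$

Since $\sum_ia_i(z_j^n)=\mathrm{wr}(z_j^n)=nj(j+1)$, the sign is positive. □

3.2. *Nonsingularity of the covariance.*

PROPOSITION 3.2. *If $\langle\xi,\Gamma\xi\rangle=0$, then $\xi=0$.*

PROOF. Put $f=\langle\xi,Q\rangle$ and $\kappa=\langle\xi,\lambda\rangle$. By Lemma 2.9,

$$\|f(w_n)-n\kappa\|_2\le C\qquad\text{for all }n.\tag{12}$$

Fix a string of $m\ge1$ elements of the support of $\mu$, with product $h$ and probability $p>0$. Choose an integer $r\ge1/p$ and divide the first $rm$ steps into $r$ blocks of length $m$. Choose one block uniformly, independently of the walk, and replace it by the string. The product of the modified steps has the form $uhv$. Given the chosen block, $u$ and $v$ are independent walks with total length $(r-1)m$.

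The law of the modified sequence has density $Z/(rp)$ with respect to the original law, where $Z$ counts the blocks equal to the string. Under the original law, $Z$ is binomial with parameters $r$ and $p$. So this density has second moment at most $1+1/(rp)\le2$. By (12) and the Cauchy–Schwarz inequality,

$$E|f(uhv)-rm\kappa|\le\sqrt2\,C.$$

Applying (12) to $u$ and $v$ gives $E|f(u)+f(v)-(r-1)m\kappa|\le2C$. Proposition 2.7 gives

$$E|f(uhv)-f(u)-f(h)-f(v)|\le C\varepsilon m+C_\varepsilon.$$

Together, these three bounds yield the deterministic inequality

$$|f(h)-m\kappa|\le C\varepsilon m+C_\varepsilon,$$

where neither constant depends on the string and $C$ does not depend on $\varepsilon$.

Apply this to the string repeated $n$ times. Dividing by $n$, and letting first $n\to\infty$ and then $\varepsilon\to0$, we obtain

$$\langle\xi,\bar Q(h)\rangle=m\kappa.$$

Every braid is the product of some nonempty string. Taking $h=1$ gives $\kappa=0$. Taking $h=z_1,\dots,z_d$ then gives $\xi=0$, by Lemma 3.1. □

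3.3. *Distinct drifts and the proof of Theorem 1.2.* Since $a_i\ge a_{i+1}$, we have $\lambda_i\ge\lambda_{i+1}$. Suppose that equality holds for some $i$. Then the nonnegative variables $(a_i(w_n)-a_{i+1}(w_n))/\sqrt n$ converge in law to $W_i(1)-W_{i+1}(1)$. By Proposition 3.2, this is a nondegenerate centered normal variable, a contradiction. So the $\lambda_i$ are distinct, and at most one of them vanishes.

If none vanishes, the limit in (2) at $t=1$ is normal with positive variance. If $\lambda_i=0$, put $Z=W_i(1)$. By Gaussian regression, the limit has the form $U+bZ+|Z|$, with $b$ constant and $U$ normal and independent of $Z$. If this sum were normal, Cramér's decomposition theorem would make $bZ+|Z|$ normal or constant. For $|b|\le1$, that variable is nonnegative and nonconstant. For $|b|>1$, it has median zero and positive mean. Both cases give a contradiction.

Now let $\mu$ be symmetric. By (6), $Q_i(\beta^{-1})=-Q_{k-i}(\beta)$. Since $w_n^{-1}$ has the law of $w_n$, we get

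$$\lambda_i=-\lambda_{k-i},$$

and the law of $W(1)$ is invariant under $(y_i)\mapsto(-y_{k-i})$. Because the $\lambda_i$ are distinct, $\lambda_i$ vanishes exactly when $i=k/2$. The Gaussian part of (2) at $t=1$ is

$$U=\sum_{i<k/2}\bigl(W_i(1)-W_{k-i}(1)\bigr),$$

which has variance $\sigma^2>0$. For odd $k$, there is no other term. For even $k$, the remaining term is $|W_{k/2}(1)|$, and $\sigma'^2=\Gamma_{k/2,k/2}>0$. The symmetry fixes $U$ and changes the sign of $W_{k/2}(1)$. These jointly normal variables are therefore uncorrelated, and hence independent. This proves (3).

It remains to compute the mean. Both $Y_n$ and $Q(w_n)$ are $O(n)$ deterministically. Thus (4), (5) and Propositions 2.4 and 2.8 give

$$EY_n=\sum_iE|Q_i(w_n)|+O(\log n).$$

If $\lambda_i\ne0$, then by (11) the sign of $Q_i(w_n)$ differs from that of $\lambda_i$ with probability $O(n^{-2})$. Hence $E|Q_i(w_n)|=n|\lambda_i|+O(1)$. If $i=k/2$, then (11) gives uniform integrability, so $E|Q_i(w_n)|/\sqrt n\to\sigma'\sqrt{2/\pi}$. This proves the two expansions of $EY_n$. □
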